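# Envy-Free Division with Few Conversions

Claude

*Autonomous unpublished manuscript*

## Abstract

Indivisible goods need not admit an envy-free allocation. One always exists, however, if some goods may be converted into divisible ones that retain a fraction $\alpha$ of their value. For $n$ agents with additive valuations, Luan, Li and Bei showed that $n\lceil 1/\alpha\rceil$ conversions suffice and that order $n\ln(1/\alpha)$ may be needed, and asked which dependence on $\alpha$ is correct. We show that for every fixed $n$ the answer is $\log(1/\alpha)$, up to a factor of $O(\log\log(1/\alpha))$. When the agents have a bounded number of distinct valuations, our bound matches the known lower bound up to the same factor, uniformly in $n$. For three agents we remove this factor, and for two agents we determine the number of conversions up to an additive $3$.

## 1 Introduction

An allocation is *envy-free* if no agent prefers another agent's share to her own. For divisible goods this is easy to achieve, whereas a single indivisible good can make it impossible. Many goods lie between these extremes. A piece of laboratory equipment can be turned into a shared facility, and an inherited house into a time-share, but the change usually destroys some value.

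Luan, Li and Bei (2026) model this by allowing goods to be *converted*. A converted good can be divided freely, and it keeps a fraction $\alpha$ of its value. They ask how many conversions guarantee exact envy-freeness, and show that the answer does not grow with the number of goods. Their upper bound of $n\lceil1/\alpha\rceil$ uses converted goods as money. About $1/\alpha$ converted goods are worth one whole good, and a subsidy worth one good per agent is known to eliminate envy.

Their lower bound is only of order $n\ln(1/\alpha)$, so the two bounds are exponentially far apart as functions of $1/\alpha$. They leave open whether the stronger dependence is necessary or an artifact of their construction. The gap is present already for two agents.

Conversion has a second effect, which the monetary view does not use: it removes a good from the set that must be divided integrally. The next example shows why this matters.

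**Example 1.1.** Two agents have the same values for four goods, and $\alpha=1/16$.

| | $g_1$ | $g_2$ | $g_3$ | $g_4$ |
|---|---|---|---|---|
| Instance I | 8 | 4 | 2 | 1 |
| Instance II | 20 | 17 | 13 | 8 |

In Instance I, leaving any good unconverted creates an imbalance of at least $1$, while the converted goods are worth at most $14/16$. All four goods must therefore be converted. In Instance II, the bundles $\{g_1\}$ and $\{g_3,g_4\}$ differ by only $1$. Converting $g_2$ supplies a value of $17/16$, which is enough to close the gap.

Instance I is hard because its subset sums are well separated. A set of $N$ goods has $2^N$ subsets, so such separation cannot persist once $N$ is much larger than $\log(1/\alpha)$. The difficulty with more agents is that we need many *disjoint* sets of nearly equal value.

### 1.1 Our Contributions

We begin with two agents, where the best previous upper bound was $\lceil(1+\alpha)/(2\alpha)\rceil$. We show that the worst-case number of conversions lies between $\lceil\log_2(1/\alpha+2)\rceil-1$ and $\lceil\log_2(3/\alpha+1)\rceil$. These bounds differ by at most $3$. For $\alpha=1/1000$, the guarantee drops from $501$ conversions to $12$, and $9$ can be necessary.

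Our main result applies to any number of agents. If the matrix of values has rank at most $r$, then
$$O(n\,t\log (2t))\ \text{ conversions suffice, where } t=r\log(2r/\alpha).$$
Since $r\le n$, the number of conversions for any fixed $n$ is $O(\log(1/\alpha)\log\log(1/\alpha))$ as $\alpha\to0$. The factor $1/\alpha$ is thus an artifact for every fixed number of agents. When $r$ is bounded, the lower bound of Luan, Li and Bei is optimal up to the $\log\log$ factor for all $n$ simultaneously. For three agents with arbitrary additive valuations we obtain the exact order, $\Theta(\log(1/\alpha))$.

The proof rests on a statement about indivisible goods alone. After a small number of goods are set aside, the rest can be split into $n$ bundles that every agent values almost equally. The remaining error decreases nearly exponentially in the number of goods set aside, so one converted good per agent is enough to pay for it.

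We do not close the gap in $n$ for unrestricted valuations, where our bound is roughly quadratic and the lower bound is linear. Section 5.1 describes what remains open.

### 1.2 Related Work

The closest work is that of Luan, Li and Bei (2026), who introduced the model. We use their lower bound, their perturbation argument, and their method of paying subsidies with converted goods. When $\alpha=1$, the problem is that of minimizing the number of shared goods, and $n-1$ suffice (Bogomolnaia et al., 2017; Sandomirskiy and Segal-Halevi, 2022). In related models, goods are sold and the proceeds are divided (Karp et al., 2014; Bilò et al., 2024; Feige and Gafni, 2026).

Halpern and Shah (2019) studied the subsidies needed for envy-freeness, and Brustle et al. (2020) proved that one unit per agent suffices for additive values in $[0,1]$. Dupré la Tour and Fujii (2025) derive subsidy bounds from partitions that all agents value almost equally, and we use the same reduction. These results allocate every good. Leaving goods unallocated has been used to obtain envy-freeness up to any good (Caragiannis et al., 2019; Chaudhury et al., 2021). Here it serves to make the subsidies small.

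The pigeonhole argument for nearly equal subset sums is classical in number partitioning; see Karmarkar and Karp (1982) for the algorithmic side. Applying the sunflower lemma of Erdős and Rado (1960) to sets of equal sum goes back at least to Erdős and Sárközy (1992). We rely on the modern form of the lemma, due to Alweiss et al. (2021) and refined by Rao (2020) and Bell et al. (2021), and on the three-petal bound of Naslund and Sawin (2017). Our balancing step is a simple variant of results of Bárány and Grinberg (1981) and Bárány and Doerr (2006).

## 2 Model

An instance consists of agents $[n]=\{1,\dots,n\}$ with $n\ge2$, a finite set $M$ of goods, and values $v_i(g)\ge0$. Valuations are additive, so $v_i(S)=\sum_{g\in S}v_i(g)$. The *rank* of an instance is the rank of the matrix $(v_i(g))$. It is at most the number of distinct valuations, and in particular at most $n$. We write $\log$ for the base-two logarithm.

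Fix $\alpha\in(0,1]$. An *outcome* $(D,x)$ specifies a set $D\subseteq M$ of converted goods and shares $x_{ig}\ge0$ with $\sum_i x_{ig}=1$ for every good $g$. For $g\notin D$ we require $x_{ig}\in\{0,1\}$. Agent $i$ values the share of agent $j$ at
$$u_i(x_j)=\sum_{g\notin D}x_{jg}v_i(g)+\alpha\sum_{g\in D}x_{jg}v_i(g).$$
The outcome is *envy-free* if $u_i(x_i)\ge u_i(x_j)$ for all $i,j$. Converting all goods and sharing them equally is always envy-free. Multiplying an agent's values by a positive constant changes neither envy-freeness nor the rank.

**Definition 2.1.** For $r\ge1$, let $\kappa_r(n,\alpha)$ be the least $k$ such that every $n$-agent instance of rank at most $r$ has an envy-free outcome with $|D|\le k$. Let $\kappa(n,\alpha)=\kappa_n(n,\alpha)$.

We compare our results with the following form of the known lower bound, whose proof is included in Appendix A.

**Proposition 2.2** (Luan, Li and Bei, 2026). *For $\alpha<1$, we have $\kappa_1(n,\alpha)\ge(n-1)\ln(1/\alpha)-1$.*

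## 3 Two Agents

With two agents we can use cut-and-choose. It suffices for agent 1 to form two shares that she values equally, so we need to consider only her valuation.

**Theorem 3.1.** *For every $\alpha\in(0,1]$,*
$$\lceil\log(1/\alpha+2)\rceil-1\ \le\ \kappa(2,\alpha)\ \le\ \lceil\log(3/\alpha+1)\rceil .$$

The upper bound repeatedly allocates two sets of nearly equal value. We must also keep enough value unallocated to pay for the resulting error. The next lemma achieves both by finding three nearby subset sums instead of two.

**Lemma 3.2.** *Let $v$ be a nonnegative additive valuation, and let $W$ be a set of $N$ goods with $2^{N-1}\ge3/\alpha+1$. There are disjoint sets $A,B\subseteq W$, not both empty, such that*
$$|v(A)-v(B)|\le\tfrac{\alpha}{3}\,v(W)\qquad\text{and}\qquad v(A\cup B)\le\tfrac23\,v(W).$$

*Proof.* List the subsets of $W$ as $T_1,\dots,T_{2^N}$ in nondecreasing order of value. The differences $v(T_{2j+1})-v(T_{2j-1})$, for $1\le j\le 2^{N-1}-1$, sum to at most $v(W)$. One of them is therefore at most $\alpha v(W)/3$. This gives three distinct sets whose values are pairwise within $\alpha v(W)/3$.

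Each good belongs to either none or exactly two of the three pairwise symmetric differences of these sets. Hence two of the sets, $T$ and $T'$, satisfy $v(T\triangle T')\le 2v(W)/3$. Take $A=T\setminus T'$ and $B=T'\setminus T$. $\square$

*Proof of Theorem 3.1.* For the lower bound, let $m=\lceil\log(1/\alpha+2)\rceil-1$, so that $\alpha(2^m-2)<1$. Let both agents value $m$ goods at $1,2,\dots,2^{m-1}$. Envy-freeness requires their shares to have equal value. If some good is unconverted, the two bundles of unconverted goods are distinct, so their values differ by at least $1$. The converted goods are then worth at most $\alpha(2^m-2)<1$ and cannot close the gap. Thus all $m$ goods must be converted.

For the upper bound, let $v=v_1$ and $N=\lceil\log(3/\alpha+1)\rceil+1$. Maintain two bundles $P,Q$ and a working set $W$, all initially empty. Add the goods to $W$ one at a time, in nondecreasing order of value. Whenever $|W|=N$, apply Lemma 3.2 and remove $A\cup B$ from $W$. Add the more valuable of $A,B$ to the less valuable of $P,Q$, and add the other set to the other bundle.

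Let $S_1,\dots,S_\ell$ be the values of $W$ at the moments when it has size $N$. Between two such moments, the removed goods are replaced by equally many goods, each at least as valuable as any removed good. Therefore $S_1\le\dots\le S_\ell$.

Update number $j$ changes the gap $|v(P)-v(Q)|$ to at most the larger of its previous value and $\alpha S_j/3$. The final gap $\Delta$ is thus at most $\alpha S_\ell/3$. After the last update, $W$ has value at least $S_\ell/3$, and its value cannot decrease afterward. So the final working set satisfies
$$\Delta\le\alpha\,v(W)\qquad\text{and}\qquad|W|\le N-1.$$
Both inequalities also hold if no update occurs.

Convert $W$. Give the less valuable bundle a fraction $\frac12+\frac{\Delta}{2\alpha v(W)}$ of every converted good, and give the remainder to the other bundle. If $v(W)=0$, then $\Delta=0$ and we use equal halves. Agent 1 values the two resulting shares equally, and agent 2 takes the one she prefers. $\square$

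Since $3/\alpha+1\le4(1/\alpha+2)$, the two bounds differ by at most $3$. Each update examines $2^N=O(1/\alpha)$ subsets, so the procedure runs in time polynomial in the input size and $1/\alpha$.

## 4 Near-Consensus and Any Number of Agents

With more agents, we look for bundles that are nearly equal in everyone's eyes. This section shows that such bundles can cover all but a few goods, and then turns them into an exactly envy-free outcome.

### 4.1 Definition and Motivation

**Definition 4.1.** Pairwise disjoint bundles $B_1,\dots,B_n$ form an **$\varepsilon$-consensus** if $|v_i(B_j)-v_i(B_k)|\le\varepsilon$ for all $i,j,k$.

Suppose that all values lie in $[0,1]$. If every good must be allocated, a single good can rule out an $\varepsilon$-consensus for all $\varepsilon<1$. We therefore allow some goods to be set aside, and these will eventually be converted.

We build the bundles from smaller collections of sets. It is convenient to define these for a list $w=(w_1,\dots,w_r)$ of additive valuations, which will be a basis for the agents' valuations. We write $w(S)$ for the vector $(w_1(S),\dots,w_r(S))$.

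**Definition 4.2.** An **$\eta$-round** for $w$ consists of pairwise disjoint sets of goods $S_1,\dots,S_n$, not all empty, such that $\|w(S_j)-w(S_k)\|_\infty\le\eta$ for all $j,k$.

Two facts are needed. Every moderately large set of goods contains a round, and arbitrarily many rounds can be combined without their errors accumulating.

### 4.2 Existence of Rounds

Distinct sets $F_1,\dots,F_n$ form a *sunflower* if all their pairwise intersections equal one set $K$. The sets $F_j\setminus K$ are its *petals*, and they are pairwise disjoint.

**Theorem 4.3** (Bell et al., 2021). *There is an absolute constant $C\ge1$ such that, for all integers $n,s\ge2$, every family of at least $(Cn\log s)^s$ distinct $s$-element sets contains a sunflower with $n$ petals.*

Removing $K$ subtracts the same vector from each $w(F_j)$. A sunflower of nearly equal sets therefore yields a round. For $\eta\in(0,1]$, define
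$$s=\lceil4r\log(2r/\eta)\rceil,\qquad N(n,r,\eta)=\lceil2Cns\log s\rceil .$$

**Lemma 4.4.** *If $w_1,\dots,w_r$ assign every good a value in $[0,1]$, then every set of $N=N(n,r,\eta)$ goods contains an $\eta$-round.*

*Proof.* Label each $s$-element subset $F$ by the vector $(\lfloor w_l(F)/\eta\rfloor)_{l\le r}$. There are at most $(s/\eta+1)^r\le(2s/\eta)^r$ labels.

By the choice of $s$, we have $\log(2r/\eta)\le s/(4r)$. Also $s/r\ge4$, so $\log(s/r)\le s/(2r)$. Adding these inequalities gives $\log(2s/\eta)\le s/r$. Hence there are at most $2^s$ labels.

The number of $s$-element subsets is at least $(N/s)^s\ge2^s(Cn\log s)^s$. Some label is thus shared by at least $(Cn\log s)^s$ sets. By Theorem 4.3, these include a sunflower $F_1,\dots,F_n$. Its petals $S_j=F_j\setminus K$ are pairwise disjoint and not all empty. Since the $F_j$ have the same label,
$$\|w(S_j)-w(S_k)\|_\infty=\|w(F_j)-w(F_k)\|_\infty\le\eta. \qquad\square$$

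### 4.3 Combining Rounds

The number of rounds can grow with the number of goods. We control the total error by choosing which set of each round goes to which bundle.

**Lemma 4.5.** *Given $T$ disjoint $\eta$-rounds for $w=(w_1,\dots,w_r)$, we can give one set from each round to each of $n$ bundles so that $\|w(B_j)-w(B_k)\|_1\le r^2\eta$ for all $j,k$.*

*Proof.* Among all ways of distributing the sets, choose one that minimizes $\sum_j\|w(B_j)\|_2^2$. Fix $j\ne k$. Let $d_q\in[-\eta,\eta]^r$ be the difference between the vectors of the sets that $B_j$ and $B_k$ receive in round $q$.

The polytope $\{y\in[-1,1]^T:\sum_q y_qd_q=0\}$ contains the origin and is defined inside the cube by $r$ equations. It therefore has a vertex with at most $r$ coordinates in $(-1,1)$. Rounding each of these to a nearest sign changes it by at most $1$. We obtain signs $\sigma_q\in\{-1,1\}$ with $\|\sum_q\sigma_qd_q\|_\infty\le r\eta$.

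Exchange the sets of $B_j$ and $B_k$ in the rounds with $\sigma_q=-1$. This preserves $w(B_j)+w(B_k)$ and changes the difference of the two vectors to $\sum_q\sigma_qd_q$. By minimality and the identity
$$2\|a\|_2^2+2\|b\|_2^2=\|a+b\|_2^2+\|a-b\|_2^2,$$
the exchange cannot shorten the difference in Euclidean norm. So the original bundles satisfy
$$\|w(B_j)-w(B_k)\|_2\le\Big\|\sum_q\sigma_qd_q\Big\|_2\le r^{3/2}\eta .$$
The claim follows from $\|z\|_1\le\sqrt r\,\|z\|_2$. $\square$

The two lemmas together give the near-consensus theorem.

**Theorem 4.6.** *Suppose that an instance has rank at most $r$ and all its values lie in $[0,1]$. For every $\varepsilon\in(0,1]$, we can set aside fewer than $N(n,r,\varepsilon/r^2)$ goods and partition the rest into an $\varepsilon$-consensus.*

*Proof.* Fix coordinates on the linear span of $v_1,\dots,v_n$. Among the bases consisting of agents' valuations, choose one with the largest absolute determinant. By Cramer's rule, every $v_i$ is a linear combination of this basis with coefficients in $[-1,1]$. This is a barycentric spanner in the sense of Awerbuch and Kleinberg (2008). Pad the basis with zero valuations, if necessary, to obtain $w=(w_1,\dots,w_r)$.

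Let $\eta=\varepsilon/r^2$. While at least $N(n,r,\eta)$ goods remain, remove an $\eta$-round using Lemma 4.4. Each step removes at least one good, so the process ends. Set aside the remaining goods, and combine the rounds using Lemma 4.5. For all $i,j,k$,
$$|v_i(B_j)-v_i(B_k)|\le\|w(B_j)-w(B_k)\|_1\le r^2\eta=\varepsilon. \qquad\square$$

### 4.4 From Near-Consensus to Envy-Freeness

We remove the remaining error using two known facts, both proved in Appendix B. The first says that a near-consensus needs only small subsidies.

**Lemma 4.7** (Halpern and Shah, 2019; Dupré la Tour and Fujii, 2025). *The bundles of an $\varepsilon$-consensus can be assigned to the agents as $A_1,\dots,A_n$, with subsidies $p_i\in[0,\varepsilon]$, so that $v_i(A_i)+p_i\ge v_i(A_j)+p_j$ for all $i,j$.*

The second provides each agent with a good that can pay her subsidy without being worth more to anyone else.

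**Lemma 4.8** (Luan, Li and Bei, 2026). *Suppose that all values are positive and $|M|\ge n$. There are distinct goods $h_1,\dots,h_n$ and a positive rescaling of each valuation such that:*

1. *$v_i(g)\le1$ for every agent $i$ and every good $g\notin\{h_1,\dots,h_n\}$;*
2. *$v_i(h_i)\ge1$ and $v_i(h_i)\ge v_k(h_i)$ for all agents $i,k$.*

We can now prove the main result.

**Theorem 4.9.** *There is an absolute constant $c$ such that, for all $n\ge2$, $r\ge1$ and $\alpha\in(0,1]$,*
$$\kappa_r(n,\alpha)\le c\,n\,t\log(2t),\qquad\text{where } t=r\log(2r/\alpha).$$

*Proof.* First suppose that all values are positive. If $|M|<n$, convert every good. Otherwise, rescale the valuations and choose $H=\{h_1,\dots,h_n\}$ as in Lemma 4.8.

Apply Theorem 4.6 to $M\setminus H$ with $\varepsilon=\alpha$, and let $L$ be the set of goods set aside. Lemma 4.7 gives bundles $A_i$ and subsidies $p_i\le\alpha$. Convert $D=H\cup L$. Give agent $i$ the bundle $A_i$ and the fraction
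$$\lambda_i=\frac{p_i}{\alpha\,v_i(h_i)}\le1$$
of $h_i$. Divide everything that remains of the converted goods equally among all agents.

For an agent $k$, these equal portions add the same amount $E_k$ to every share. By Lemma 4.8, $\alpha\lambda_jv_k(h_j)\le p_j$, with equality when $j=k$. Hence
$$u_k(x_j)\le v_k(A_j)+p_j+E_k\le v_k(A_k)+p_k+E_k=u_k(x_k),$$
and the outcome is envy-free.

We have $|D|\le n+N(n,r,\alpha/r^2)$. The parameter $s$ in this expression is $\lceil4r\log(2r^3/\alpha)\rceil\le13t$, so $|D|=O(nt\log(2t))$.

For nonnegative values, add $1/q$ to every value, where $q=1,2,\dots$. This increases the rank by at most one, and replacing $r$ by $r+1$ multiplies $t$ by at most $4$. Each perturbed instance therefore has an envy-free outcome with $O(nt\log(2t))$ conversions. Along a subsequence, the set $D$ is constant and the shares converge. Integrality and the envy-freeness inequalities are preserved in the limit, which gives the required outcome for the original instance. $\square$

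Combining Theorem 4.9 with Proposition 2.2 gives the bounds announced in the introduction.

**Corollary 4.10.** *For $\alpha\le1/4$,*
$$(n-1)\ln\tfrac1\alpha-1\ \le\ \kappa(n,\alpha)\ \le\ O\!\Big(n^2\log\tfrac n\alpha\,\big(\log n+\log\log\tfrac1\alpha\big)\Big).$$
*For every fixed $r$, and uniformly in $n$,*
$$(n-1)\ln\tfrac1\alpha-1\ \le\ \kappa_r(n,\alpha)\ \le\ O\!\Big(n\log\tfrac1\alpha\,\log\log\tfrac1\alpha\Big).$$

### 4.5 Three Agents

The $\log\log$ factor comes only from Theorem 4.3. For three petals, Naslund and Sawin (2017) proved that a family of subsets of an $N$-element set with no three-petal sunflower has at most $(3/2^{2/3})^{(1+o(1))N}$ members. In particular, it has at most $1.9^N$ members for all sufficiently large $N$.

**Theorem 4.11.** *As $\alpha\to0$, we have $\kappa(3,\alpha)=\Theta(\log(1/\alpha))$.*

*Proof.* The lower bound is Proposition 2.2. For the upper bound we strengthen Lemma 4.4 in the case $n=r=3$.

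Label all $2^N$ subsets of a set of $N$ goods as in that lemma. There are at most $(2N/\eta)^3$ labels. For a sufficiently large absolute constant $c'$ and $N=\lceil c'\log(2/\eta)\rceil$, we have $2^N>1.9^N(2N/\eta)^3$. Some label is then shared by three distinct sets that form a sunflower. Their petals are pairwise disjoint and not all empty, so they form an $\eta$-round.

Use this value of $N$ in the proofs of Theorems 4.6 and 4.9, with $r=3$ and $\eta=\alpha/9$. The number of conversions is at most $3+N=O(\log(2/\alpha))$. $\square$

## 5 Discussion

### 5.1 Limitations

For unrestricted valuations, Corollary 4.10 improves on $n\lceil1/\alpha\rceil$ once $1/\alpha$ exceeds a sufficiently large multiple of $n\log^2n$. We do not know whether $n\cdot\mathrm{polylog}(1/\alpha)$ conversions always suffice.

Such a bound cannot be obtained through near-consensus alone. Let $n\ge3$, $\varepsilon<1/2$ and $\gamma=1-2/n$. Give each agent her own set of goods, worthless to the others, with one good for each value $\gamma^j\ge2\varepsilon$, $j\ge0$. If the most valuable of these goods that is allocated has value $x$, then those allocated are worth less than $nx/2$ in total. She therefore values one bundle at $x$ or more and another at less than $x/2$, a difference of more than $\varepsilon$. An $\varepsilon$-consensus must thus set aside all $\Omega(n^2\log(1/(2\varepsilon)))$ goods, although envy-freeness requires no conversions in this instance.

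Our results for three or more agents are existential, while the construction of Luan, Li and Bei runs in polynomial time. Our two-agent procedure is polynomial in $1/\alpha$, but not in $\log(1/\alpha)$.

### 5.2 Extensions

Theorem 4.6 and Lemma 4.7 also give a tradeoff between donations and subsidies. For additive values in $[0,1]$, a subsidy of $\varepsilon$ per agent suffices after donating $O(nt\log(2t))$ goods, where $t=r\log(2r/\varepsilon)$. Conversely, the example above shows that Theorem 4.6 itself is optimal up to logarithmic factors when $r=n$.

The Erdős–Rado sunflower conjecture asserts that $(Cn\log s)^s$ in Theorem 4.3 can be replaced by $C(n)^s$. Substituting this into Lemma 4.4 would give $\kappa(n,\alpha)=\Theta(\log(1/\alpha))$ for every fixed $n$. Our families have additional structure, since they consist of sets with nearly equal sums. It would be interesting to use this structure to remove the $\log\log$ factor directly.

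## A Proof of Proposition 2.2

Let $\gamma=1-(1-\alpha)/n$, and let $m$ be the largest integer with $\gamma^m>\alpha$. All agents value $m$ goods at $1,\gamma,\dots,\gamma^{m-1}$. In an envy-free outcome, each agent receives exactly a $1/n$ fraction of the total value remaining after conversion.

Suppose that some good is unconverted, and let $\gamma^j$ be the largest value of such a good. The total value after conversion is at most
$$\alpha\,\frac{1-\gamma^j}{1-\gamma}+\frac{\gamma^j-\gamma^m}{1-\gamma}<\frac{(1-\alpha)\gamma^j}{1-\gamma}=n\gamma^j .$$
The owner of that good receives more than a $1/n$ fraction, a contradiction. All $m$ goods must therefore be converted.

Finally, $\gamma^{m+1}\le\alpha$ and $\ln(1/\gamma)\le\ln\frac n{n-1}\le\frac1{n-1}$. Hence $m+1\ge(n-1)\ln(1/\alpha)$. $\square$

## B Proofs of Lemmas from Section 4

### B.1 Proof of Lemma 4.7

Assign the bundles so as to maximize $\sum_iv_i(A_i)$. In the complete directed graph on the agents, give arc $(i,j)$ the weight $v_i(A_j)-v_i(A_i)$. No cycle has positive weight, since rotating the bundles along it would increase the sum.

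Let $p_i$ be the maximum weight of a walk starting at $i$, allowing the empty walk. Then $p_i\ge0$ and
$$p_i\ge v_i(A_j)-v_i(A_i)+p_j\qquad\text{for all } j,$$
which is the required inequality. Every arc has weight at least $-\varepsilon$, and any walk can be closed with at most one additional arc. Closed walks have nonpositive weight, so $p_i\le\varepsilon$. $\square$

### B.2 Proof of Lemma 4.8

Consider the assignment linear program that maximizes $\sum_{i,g}y_{ig}\ln v_i(g)$ subject to $y\ge0$, $\sum_gy_{ig}=1$ for each agent, and $\sum_iy_{ig}\le1$ for each good. It has an integral optimum, which matches each agent $i$ to a distinct good $h_i$.

By duality, there are numbers $a_i\in\mathbb R$ and $b_g\ge0$ with $a_i+b_g\ge\ln v_i(g)$ for all $i,g$. By complementary slackness, equality holds when $g=h_i$, and $b_g=0$ for every unmatched good.

Divide $v_i$ by $e^{a_i}$. The rescaled values satisfy $v_k(g)\le e^{b_g}$ for all $k$ and $g$, and $v_i(h_i)=e^{b_{h_i}}\ge1$. Since $e^{b_g}=1$ for unmatched goods, both properties follow. $\square$
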